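\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{construction}{Construction}

\title{Signed cycles and equitable 2-partitions of Johnson graphs with the second eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Vorob'ev's classification of equitable $2$-partitions of $J(n,w)$, $w\geq 4$, $n\geq 2w$, with the eigenvalue $\lambda_2(n,w)$. Unless $(n,w)=(8,4)$, the cells of such a partition are the level sets of the cut function of a signed cycle of length at most $4$. This settles the cases $n>2w$ and $n=2w$ together, and it extends the characterization for $n=2w$ from $w\geq 7$ to $w\geq 5$, which is best possible.
\end{abstract}

\section{Introduction}

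A partition $(C_1,C_2)$ of the vertices of a graph into two non-empty cells is {\it equitable} if the number of neighbours that a vertex of $C_i$ has in $C_j$ depends only on $i$ and $j$. These four numbers form the {\it quotient matrix} of the partition.

The Johnson graph $J(n,w)$, $n\geq 2w$, is defined on the vectors of $\{0,1\}^n$ of weight $w$. Two vectors are adjacent when they differ in exactly two coordinates. Its eigenvalues are $\lambda_i(n,w)=(w-i)(n-w-i)-i$, $0\leq i\leq w$. We say that an equitable $2$-partition has {\it the second eigenvalue} if $\lambda_2(n,w)$ is an eigenvalue of its quotient matrix.

The partitions with the eigenvalue $\lambda_1(n,w)$ were determined by Meyerowitz \cite{Meyer}. For the second eigenvalue and $w=3$, see Gavrilyuk and Goryainov \cite{GG} and Evans, Gavrilyuk, Goryainov and Vorob'ev \cite{EGGV}. For $w\geq 4$, Vorob'ev \cite{V} proved that there are no partitions with the second eigenvalue if $n>2w$. For $n=2w$ he found all quotient matrices and showed that, for $w\geq 7$, every partition comes from one of four constructions.

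The characteristic function of a cell of such a partition is a Boolean function of degree $2$ on $J(n,w)$. By Filmus and Ihringer \cite{FI} and Filmus \cite{FJunta}, these functions depend on a bounded number of coordinates when $w\geq 4$. The functions of degree $2$ on the hypercube were listed by Camion, Carlet, Charpin and Sendrier \cite{CCCS}, see also \cite[Section 3]{DDIM}, and the four constructions are restrictions of functions from this list. We use none of these results.

The proof in \cite{V} begins by describing the partial differences of the characteristic function, a tool from \cite{VMV}. It continues with a case analysis for $n>2w$. For $n=2w$ it needs Meyerowitz's theorem, an edge count that produces $2w-5$ interchangeable coordinates, separate arguments for $w=7$ and $w=8$, and an enumeration of patterns on the other five coordinates.

We keep the first step of \cite{V}, with a shorter proof, and replace all the others by one observation. The partial differences fit together into a single signed graph on the set of coordinates, in which any two vertices have almost the same neighbourhood. Such a graph is a short cycle or a perfect matching, and only four signed cycles give a function with two values. The argument is the same for all $n\geq 9$. In particular it covers $J(10,5)$ and $J(12,6)$, for which, as far as we know, only the quotient matrices had been determined. The only result we quote in the proof is the classical description of the $\lambda_2(n,w)$-eigenspace.

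Section 2 introduces cut functions, and Section 3 contains the reduction to signed cycles. The theorems for $n>2w$ and for $n=2w$ are read off in Sections 4 and 5.

\section{Preliminaries}

Two partitions are {\it equivalent} if one is obtained from the other by permuting the coordinates and possibly exchanging the cells. Let $(C_1,C_2)$ be an equitable partition of $J(n,w)$ with the quotient matrix $[[a,b],[c,d]]$. Then $a+b=c+d=w(n-w)$, and $b,c>0$ by connectedness. The function $b\chi_{C_1}-c\chi_{C_2}$ is an eigenfunction of the graph. Its eigenvalue $w(n-w)-b-c$ is the eigenvalue of the quotient matrix other than $w(n-w)$. So the partition has the second eigenvalue if and only if $b+c=2n-2$.

By a {\it weighting} $G=(g_{ij})$ we mean real numbers $g_{ij}=g_{ji}$, defined for distinct $i,j\in\{1,\dots,n\}$. Its {\it row sums} are the numbers $\sum_{j\neq i}g_{ij}$.

\begin{lemma}[\cite{Delsarte}, see also \cite{FBasis}]\label{L:space}
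Every $\lambda_2(n,w)$-eigenfunction of $J(n,w)$ has the form $\sum_{i<j}a_{ij}x_ix_j$ for a weighting $(a_{ij})$ whose row sums are all zero.
\end{lemma}

The {\it cut function} of a weighting $G$ is
$$\kappa_G(x)=\sum_{i<j}g_{ij}(x_i-x_j)^2,\qquad x\in J(n,w).$$
We say that $G$ {\it represents} $(C_1,C_2)$ if $\kappa_G$ is constant on each cell and its two values differ by $2$. The following operations change $\kappa_G$ only by an additive constant, so they preserve this property:
\begin{enumerate}
\item[(i)] subtracting the same number from all weights;
\item[(ii)] for $n=2w$, replacing $g_{ij}$ by $g_{ij}-t_i-t_j$, where $t_1,\dots,t_n$ are any real numbers.
\end{enumerate}
Indeed, every vertex $x$ has $w(n-w)$ pairs $\{i,j\}$ with $x_i\neq x_j$, and for $n=2w$ every $i$ lies in exactly $w$ of them.

If $(C_1,C_2)$ has the second eigenvalue, then Lemma \ref{L:space} gives a weighting $A=(a_{ij})$ with zero row sums such that
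\begin{equation}\label{E:A}
\chi_{C_1}(x)=\frac{c}{b+c}+\sum_{i<j}a_{ij}x_ix_j .
\end{equation}
Since $(x_i-x_j)^2=x_i+x_j-2x_ix_j$ and the row sums vanish, $\kappa_A=-2\sum_{i<j}a_{ij}x_ix_j$. Hence $A$ represents the partition.

\section{From partial differences to signed cycles}

Our first lemma is a reformulation of the part of \cite[Theorem 1]{V} that concerns weights at least $3$. Comparing coefficients, as we do in its proof, is also the usual way to treat Boolean functions of degree one, see for example \cite[Appendix A]{FOne}.

\begin{lemma}\label{L:linear}
Let $m\geq 3$, $N\geq 2m$ and $u_1+\dots+u_N=0$. Suppose that $h(z)=\sum_k u_kz_k$ takes its values on $J(N,m)$ in $\{-1,0,1\}$. Then there is a real number $t$ such that all $u_k-t$ are integers and $\sum_k|u_k-t|\in\{0,2\}$. Moreover, $|t|\leq 2/N$, and $t=0$ if $N>2m$.
\end{lemma}

\begin{proof}
Each $u_k-u_l$ is a difference of two values of $h$, so it is an integer. Assume that $u_1\geq\dots\geq u_N$. Take two vertices that share $m-3$ ones and have their other ones in the first three and in the last three positions, respectively. Comparing $h$ at these vertices gives
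$$(u_1-u_N)+(u_2-u_{N-1})+(u_3-u_{N-2})\leq 2 .$$
The three terms are non-negative integers in non-increasing order, so the last one is zero. Put $t=u_3=\dots=u_{N-2}$. Then $\sum_k|u_k-t|\leq 2$, and $\sum_k(u_k-t)=-Nt$ gives $|t|\leq 2/N$.

The number $mt=h(z)-\sum_k(u_k-t)z_k$ is an integer, and $|mt|\leq 2m/N\leq 1$. So either $t=0$, or $N=2m$ and $|Nt|=2$. In both cases $\sum_k(u_k-t)$ is even, and hence so is $\sum_k|u_k-t|$.
\end{proof}

Next we use operations (i) and (ii) to turn $A$ into a sparse integer weighting.

\begin{lemma}\label{L:weights}
Let $w\geq 4$, $n\geq 2w$ and $n\geq 9$. Every equitable $2$-partition of $J(n,w)$ with the second eigenvalue is represented by an integer weighting $G$ such that
\begin{enumerate}
\item[(a)] $\sum_{k\neq i,j}|g_{ik}-g_{jk}|\in\{0,2\}$ for all $i\neq j$;
\item[(b)] $\sum_{i\neq p}|g_{ip}|\leq 1$ for some $p$;
\item[(c)] if $n>2w$, then all row sums of $G$ are equal.
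\end{enumerate}
\end{lemma}

\begin{proof}
Fix $i\neq j$, and let $z\in J(n-2,w-1)$ be a vector on the other coordinates. By (\ref{E:A}), the value of $\chi_{C_1}$ at $z$ extended by $(x_i,x_j)=(1,0)$, minus its value at $z$ extended by $(x_i,x_j)=(0,1)$, equals
$$\sum_{k\neq i,j}(a_{ik}-a_{jk})z_k .$$
This {\it partial difference} takes its values in $\{-1,0,1\}$, and its coefficients add up to zero. Let $t_{ij}$ be the number given by Lemma \ref{L:linear} with $N=n-2$ and $m=w-1$. We may take $t_{ji}=-t_{ij}$.

Put $t_1=0$ and $t_i=t_{i1}$ for $i>1$. We claim that $t_{ij}=t_i-t_j$. This is clear if $1\in\{i,j\}$. Otherwise, for any $k\notin\{1,i,j\}$,
$$t_{ij}\equiv a_{ik}-a_{jk}=(a_{ik}-a_{1k})-(a_{jk}-a_{1k})\equiv t_i-t_j \pmod 1 ,$$
and $|t_{ij}-t_i+t_j|\leq 6/(n-2)<1$, which proves the claim.

Define $g_{ij}=a_{ij}-t_i-t_j$. If $n>2w$, then $G=A$, and if $n=2w$, this is operation (ii). So $G$ represents the partition and satisfies (c). The numbers $g_{ik}-g_{jk}=a_{ik}-a_{jk}-t_{ij}$ are integers and satisfy (a) by Lemma \ref{L:linear}.

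For each $p$, let $S_p$ be the sum of $|g_{ip}-g_{jp}|$ over all pairs $\{i,j\}$ not containing $p$. By (a) we have $\sum_pS_p\leq 2\binom n2$, so $S_p\leq n-1$ for some $p$. List the weights $g_{ip}$, $i\neq p$, as $r_1\leq\dots\leq r_{n-1}$. Then
$$\sum_{l=1}^{n-2}l(n-1-l)(r_{l+1}-r_l)=S_p\leq n-1 .$$
The gaps $r_{l+1}-r_l$ are non-negative integers. The first and the last have coefficient $n-2$, and the others have coefficients at least $2(n-3)>n-1$. Hence at most one gap is non-zero, and such a gap is the first or the last and equals $1$.

Now subtract $r_2$ from all weights. This preserves (a) and (c), gives (b), and makes all $g_{ip}$ integers. Every other weight $g_{ij}$ differs from $g_{pj}$ by an integer, so it is an integer too.
\end{proof}

We regard an integer weighting $G$ as a signed multigraph on $\{1,\dots,n\}$, in which $i$ and $j$ are joined by $|g_{ij}|$ edges having the sign of $g_{ij}$. A vector $x$ {\it cuts} an edge $ij$ if $x_i\neq x_j$, and $\kappa_G(x)$ is the sum of the signs of the edges cut by $x$. A double edge counts as a cycle of length $2$.

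\begin{proposition}\label{P:cycle}
Let $G$ be as in Lemma \ref{L:weights}. Then one of $G$ and $-G$ consists of isolated vertices and a single cycle, whose signs are $(+,+)$, $(+,+,+)$, $(+,+,-)$ or $(+,+,+,-)$.
\end{proposition}

\begin{proof}
Write $\deg i=\sum_{k\neq i}|g_{ik}|$. The sum in (a) is at least $|\deg i-\deg j|$ and has the same parity. It equals $\deg i+\deg j$ if $i$ and $j$ are non-adjacent and have no common neighbour. Therefore any two degrees differ by $0$ or $2$, and
\begin{equation}\label{E:dist}
\text{if }\deg i+\deg j>2,\text{ then $i$ and $j$ are at distance at most $2$ in $G$.}
\end{equation}
By (b), there is a vertex $p$ of degree $0$ or $1$.

If $\deg p=0$, then all degrees are $0$ or $2$, so the edges of $G$ form disjoint cycles. There is at least one cycle, since $\kappa_G$ is not constant. By (\ref{E:dist}) there is only one, and its length is at most $5$.

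If $\deg p=1$, then all degrees are $1$ or $3$. Let $q$ be the neighbour of $p$. Suppose that $\deg q=3$. Then every vertex is within distance $2$ of $q$, by (\ref{E:dist}). But $q$ has at most two neighbours besides $p$, and each of them has at most two further neighbours. This gives $n\leq 8$, a contradiction. So $\{p,q\}$ is a connected component, and (\ref{E:dist}) with $i=p$ shows that all degrees are $1$. Thus $G$ is a perfect matching with $n/2\geq 5$ edges.

Now suppose that $G$ has two disjoint pairs of edges $P$ and $Q$, each consisting of two edges of the same sign. Then there are four vertices of $J(n,w)$ which cut the subsets $\emptyset$, $P$, $Q$, $P\cup Q$ of $P\cup Q$, respectively, and which all cut the same edges outside $P\cup Q$:
\begin{itemize}
\item For the matching, put $(1,0),(1,0)$ or $(1,1),(0,0)$ on the two edges of each pair, and fix $w-4$ ones in the other coordinates.
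\item For the cycle, any even set of its edges is exactly the set cut by some $0/1$ labelling of its vertices. After complementing if necessary, the labelling has at most $2\leq w$ ones and at most $5\leq n-w$ zeros, so it extends to a vertex of $J(n,w)$.
\end{itemize}
At these vertices $\kappa_G$ takes values $\gamma$, $\gamma+\alpha$, $\gamma+\beta$, $\gamma+\alpha+\beta$ with $\alpha,\beta\in\{-2,2\}$. At least three of them are distinct, a contradiction.

Such pairs $P$ and $Q$ exist among any five edges, and among any four edges of which an even number are negative. Hence $G$ is a cycle of length $2$ or $3$, or a cycle of length $4$ with an odd number of negative edges. Up to a change of all signs, these are the four cycles in the statement.
\end{proof}

\section{Johnson graphs $J(n,w)$, $n>2w$}

\begin{theorem}[{\cite[Theorem 2]{V}}]\label{T:large}
For $w\geq 4$ and $n>2w$, the graph $J(n,w)$ has no equitable $2$-partition with the second eigenvalue.
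\end{theorem}

\begin{proof}
Here $n\geq 9$, so such a partition would give a weighting $G$ as in Lemma \ref{L:weights}. By Proposition \ref{P:cycle}, $G$ has an isolated vertex, with row sum $0$, and a vertex lying on two edges of the same sign, with row sum $\pm2$. This contradicts (c).
\end{proof}

\section{Johnson graphs $J(2w,w)$}

Let $w\geq 4$. On $J(2w,w)$, the cut function of each cycle of Proposition \ref{P:cycle} takes exactly the values $0$ and $2$. Its level sets give the following partitions, where $C_2$ is the complement of $C_1$.

\begin{construction}\label{C:1}
$C_1=\{x: x_1\neq x_2=x_3\}$. Here $G$ has the positive edges $12$, $13$ and the negative edge $23$, and $\kappa_G=2\chi_{C_1}$. The quotient matrix is $[[w^2-3w+2,3w-2],[w,w^2-w]]$.
\end{construction}

\begin{construction}\label{C:2}
$C_1=\{x: x_1=x_2\}$. Here $G$ is the positive double edge $12$, and $\kappa_G=2\chi_{C_2}$. The quotient matrix is $[[w^2-2w,2w],[2w-2,w^2-2w+2]]$.
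\end{construction}

\begin{construction}\label{C:3}
$C_1=\{x: \text{the sequence }x_1,x_2,x_3,x_4\text{ is monotone}\}$. Here $G$ has the positive edges $12$, $23$, $34$ and the negative edge $14$, and $\kappa_G=2\chi_{C_2}$. The quotient matrix is that of Construction \ref{C:2}.
\end{construction}

\begin{construction}\label{C:4}
$C_1=\{x: x_1=x_2=x_3\}$. Here $G$ is the positive triangle on $\{1,2,3\}$, and $\kappa_G=2\chi_{C_2}$. The quotient matrix is $[[w^2-3w,3w],[w-2,w^2-w+2]]$.
\end{construction}

Up to a permutation of coordinates, these are Constructions 1--4 of \cite{V}. The first and the third are defined there by lists of prefixes of length $5$. Those lists express the conditions ``$x_1\neq x_4=x_5$'' and ``$x_3,x_1,x_2,x_4$ is monotone'', respectively.

One computation verifies all four constructions. If $x_i=x_j$, then exactly $2w$ neighbours $y$ of $x$ have $y_i\neq y_j$. If $x_i\neq x_j$, then exactly $2w-2$ neighbours have $y_i=y_j$. By linearity, with $s=\sum_{i<j}g_{ij}$,
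\begin{equation}\label{E:lap}
\sum_{y\sim x}\bigl(\kappa_G(y)-\kappa_G(x)\bigr)=2ws-(4w-2)\kappa_G(x).
\end{equation}
So a vertex with $\kappa_G=0$ has $ws$ neighbours in the other cell, and a vertex with $\kappa_G=2$ has $4w-2-ws$. The four cycles have $s=1,2,2,3$, which gives the stated matrices. In each case $b+c=4w-2$, so the partition has the second eigenvalue.

The next theorem contains \cite[Theorem 3]{V}, where the first assertion is proved for $w\geq 7$.

\begin{theorem}\label{T:middle}
Let $(C_1,C_2)$ be an equitable partition of $J(2w,w)$, $w\geq 4$, with the second eigenvalue. If $w\geq 5$, then it is equivalent to one of the partitions in Constructions \ref{C:1}--\ref{C:4}. For every $w\geq 4$, its quotient matrix is, up to the order of the cells, one of the three matrices of these constructions.
\end{theorem}

\begin{proof}
Let $w\geq 5$, so that $n\geq 10$. By Lemma \ref{L:weights} and Proposition \ref{P:cycle}, the cells are the level sets of the cut function of one of the four signed cycles. Both assertions follow.

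Let $w=4$, and order the cells so that $b\geq c$. From $b+c=14$, $b|C_1|=c|C_2|$ and $|C_1|+|C_2|=70$ we get $|C_1|=5c$. The function $\kappa_A$ of Section 2 does not change when all coordinates of $x$ are complemented. So $C_1$ consists of complementary pairs, and $c$ is even. Therefore $(b,c)$ is $(12,2)$, $(10,4)$ or $(8,6)$, as in Constructions \ref{C:4}, \ref{C:1} and \ref{C:2}, respectively.
\end{proof}

The condition $w\geq 5$ in the first assertion cannot be dropped. No vertex of $J(8,4)$ is constant on five coordinates, so on this graph the cut function of a positive $5$-cycle takes only the values $2$ and $4$. By (\ref{E:lap}), its level sets form an equitable partition with $(b,c)=(8,6)$. This is the partition found by De Beule, D'haeseleer, Ihringer and Mannaert \cite[Section 3]{DDIM}. It depends on five coordinates, whereas Constructions \ref{C:1}--\ref{C:4} depend on at most four.

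\begin{thebibliography}{99}

\bibitem{CCCS} P. Camion, C. Carlet, P. Charpin, N. Sendrier, On correlation-immune functions, in: Advances in Cryptology -- CRYPTO '91, Lecture Notes in Comput. Sci. 576, Springer, 1992, 86--100.

\bibitem{DDIM} J. De Beule, J. D'haeseleer, F. Ihringer, J. Mannaert, Degree 2 Boolean functions on Grassmann graphs, arXiv:2202.03940.

\bibitem{Delsarte} P. Delsarte, Hahn polynomials, discrete harmonics, and $t$-designs, SIAM J. Appl. Math. 34 (1978), 157--166.

\bibitem{EGGV} R. J. Evans, A. L. Gavrilyuk, S. Goryainov, K. Vorob'ev, Equitable 2-partitions of the Johnson graphs $J(n,3)$, arXiv:2206.15341.

\bibitem{FBasis} Y. Filmus, An orthogonal basis for functions over a slice of the Boolean hypercube, Electron. J. Combin. 23(1) (2016), P1.23.

\bibitem{FJunta} Y. Filmus, Junta threshold for low degree Boolean functions on the slice, arXiv:2203.04760.

\bibitem{FOne} Y. Filmus, Boolean degree one functions on the Grassmann scheme, arXiv:2606.23465.

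\bibitem{FI} Y. Filmus, F. Ihringer, Boolean constant degree functions on the slice are juntas, arXiv:1801.06338.

\bibitem{GG} A. L. Gavrilyuk, S. V. Goryainov, On perfect 2-colorings of Johnson graphs $J(v,3)$, J. Combin. Des. 21 (2013), 232--252.

\bibitem{Meyer} A. Meyerowitz, Cycle-balance conditions for distance-regular graphs, Discrete Math. 264 (2003), 149--165.

\bibitem{V} K. Vorob'ev, Equitable 2-partitions of Johnson graphs with the second eigenvalue, arXiv:2003.10956.

\bibitem{VMV} K. Vorob'ev, I. Mogilnykh, A. Valyuzhenich, Minimum supports of eigenfunctions of Johnson graphs, Discrete Math. 341 (2018), 2151--2158.

\end{thebibliography}

\end{document}
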